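# A SHORT PROOF OF THE DIMENSION FORMULA FOR SLE CURVES

Claude

*Autonomous unpublished manuscript*

We give a short proof of Beffara's theorem that the trace of $\mathrm{SLE}_\kappa$ almost surely has Hausdorff dimension $\min(2,1+\kappa/8)$. The energy of a Frostman measure on the curve is computed by Itô's isometry and bounded by a change of variables. No two-point hitting estimate is needed.

**Introduction.** Let $B$ be a standard real Brownian motion and let $\kappa>0$. Chordal $\mathrm{SLE}_\kappa$ in the upper half-plane $\mathbb H$ is the solution of

$$
\partial_t g_t(z)=\frac{2}{g_t(z)-\sqrt\kappa B_t},\qquad g_0(z)=z. \tag{0.1}
$$

It is generated by a continuous curve $\gamma$, called the trace. Rohde and Schramm [14] showed that the dimension of $\gamma$ is at most $1+\kappa/8$, and Beffara [2] proved the matching lower bound for $\kappa<8$. The purpose of this paper is to give a simpler proof of the complete statement.

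THEOREM. *Let $\kappa>0$, let $\gamma$ be the trace of chordal $\mathrm{SLE}_\kappa$ in $\mathbb H$, and put $\mathcal H=\gamma([0,\infty))$. Then, almost surely,*

$$
\dim_H\mathcal H=\min\Big(2,\,1+\frac\kappa8\Big).
$$

The difficulty is the lower bound. In [2] it comes from an estimate on the probability that $\gamma$ visits two small disks, which requires control of all the ways in which the curve can travel back and forth between them. Lawler and Werness [10] and Lawler and Rezaei [7] reworked and sharpened that estimate, still by following the crossings of a separating arc. Lawler [5] gave a different proof, based on moment and correlation estimates for the reverse Loewner flow. Another derivation goes through Liouville quantum gravity [4]. Much finer results are now known, on Minkowski content [6] and on the exact Hausdorff gauge [13, 16]. None of these is used here.

The closest earlier work is that of Schramm and Zhou [15] on the dimension of $\gamma\cap\mathbb R$. They build a Frostman measure from the set of points at which a one-point local martingale reaches a high level, and they control correlations with an explicit hypergeometric two-point martingale. They express the hope that their method could give a simpler proof of Beffara's theorem. We use their construction, with the interior local martingale $M_t(z)$ that goes back to [14]. Area integrals of $M_t(z)$ were studied by Lawler and Sheffield [9] and by Lawler and Zhou [11]. Computing the variance of such an integral from covariations is familiar from the coupling of SLE with the free field (see, e.g., [3]).

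The ingredient that appears to be new is a deterministic inequality, Lemma 7, which takes the place of the two-point estimate. Here is the idea. Write $Z_t=g_t-\sqrt\kappa B_t$ and $s=1-\kappa/8$. By Itô's isometry, the expected $\alpha$-energy of the measure is controlled by double integrals over the domain at a *single* time $t$. At such a time we have $M_t\le|Z_t'/Z_t|^s$. Since $\log Z_t$ maps injectively into a strip, $|Z_t'/Z_t|^2$ is integrable up to a logarithmic divergence, so $M_t$ is almost in $L^{2/s}$. The kernel $|z-w|^{-\alpha}$ is locally in the dual space exactly when $\alpha<2-s=1+\kappa/8$. This allows one of the two points to be integrated out, and what is left is an integral of geometric Brownian motion.

Section 1 lists the facts that we quote and recalls two standard reductions. Section 2 contains the one-point computations, which also give the upper bound and the case $\kappa\ge8$. Section 3 proves the energy estimate and the theorem. Section 4 is a remark on the limiting measure.

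**1. Preliminaries.** For $z\in\mathbb H$, let $T=T_z\in(0,\infty]$ be the lifetime of the solution of (0.1), and let $Z_t(z)=g_t(z)-\sqrt\kappa B_t$. If $T<\infty$, then $\liminf_{t\uparrow T}|Z_t(z)|=0$. The function $Z_t$ maps $H_t=\{z:T_z>t\}$ conformally onto $\mathbb H$.

Apart from Brownian scaling, the only result about SLE that we quote is the existence and transience of the trace ([14], Theorems 5.1 and 7.1; for $\kappa=8$ these rest on [8]). It states that, almost surely:

- the limit $\gamma(t)=\lim_{y\downarrow0}Z_t^{-1}(iy)$ exists for all $t$ and is continuous in $t$;
- $H_t$ is the unbounded component of $\mathbb H\setminus\gamma([0,t])$;
- $|\gamma(t)|\to\infty$, so that $\mathcal H$ is closed.

Throughout, $D$ is the open disk with center $i$ and diameter $1$, and $d^2z$ denotes area. For a finite measure $\mu$ on $\bar D$, let $|\mu|$ be its mass and let

$$
I_\alpha(\mu)=\iint\frac{\mu(dz)\,\mu(dw)}{|z-w|^\alpha}\qquad(\alpha>0).
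$$

Note that $|\mu|^2\le I_\alpha(\mu)$. A compact set carrying a nonzero measure with $I_\alpha(\mu)<\infty$ has dimension at least $\alpha$ ([12], Chapter 8). We use this in the following standard form.

PROPOSITION 1. *Let $F$ be a random closed set and $(\mu_n)$ a sequence of random finite measures on $\bar D$. Assume that there are constants $m,K>0$ and $\varepsilon_n\to0$ such that:*

1. *$\mu_n$ is carried by the points within distance $\varepsilon_n$ of $F$;*
2. *$E|\mu_n|\ge m$;*
3. *$E\,I_\alpha(\mu_n)\le K$.*

*Then $\dim_H(F\cap\bar D)\ge\alpha$ with positive probability.*

PROOF. Put $\delta=m/(2K)$ and $Y_n=|\mu_n|-\delta I_\alpha(\mu_n)$. Then $EY_n\ge m/2$ and $Y_n\le|\mu_n|-\delta|\mu_n|^2\le1/(4\delta)$. By Fatou's lemma, $\limsup Y_n>0$ with positive probability. On that event there is a subsequence along which $|\mu_n|$ is bounded away from $0$, $|\mu_n|\le\delta^{-1}$ and $I_\alpha(\mu_n)\le\delta^{-2}$. Any weak limit point of this subsequence is nonzero and is carried by $F\cap\bar D$. It has finite energy by lower semicontinuity. $\square$

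The next lemma is from [1]. We include its proof, as given in [15] for $\gamma\cap\mathbb R$.

LEMMA 2 (0–1 law). *The dimension of $\mathcal H$ is almost surely constant.*

PROOF. The variables $\Delta_k=\dim_H\gamma([0,2^k])$, $k\in\mathbb Z$, are nondecreasing in $k$, and they all have the same law by scaling. They are therefore almost surely equal. Hence $\dim_H\mathcal H=\sup_k\Delta_k=\lim_{k\to-\infty}\Delta_k$ almost surely, and Blumenthal's law applies. $\square$

**2. The first moment estimate.** Fix $z\in\mathbb H$ and put

$$
s=1-\frac\kappa8,\qquad b=\frac8\kappa-1,\qquad\text{so that } s=\frac{\kappa b}8 .
$$

For $t<T$, define real processes $u,v,S,\Upsilon$ by

$$
\frac1{Z_t}=u_t-iv_t,\qquad S_t=\frac{\Im Z_t}{|Z_t|},\qquad \Upsilon_t=\frac{\Im Z_t}{|g_t'(z)|}.
$$

Thus $0<S\le1$ and $u^2=(S^{-2}-1)v^2$. From (0.1) we get

$$
d\log\Im Z=-2(u^2+v^2)\,dt,\qquad d\log|g'|=-2(u^2-v^2)\,dt,
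$$

and Itô's formula gives

$$
d\log|Z|=-\sqrt\kappa\,u\,dB+\Big(2-\frac\kappa2\Big)(u^2-v^2)\,dt. \tag{2.1}
$$

Taking differences,

$$
d\log\Upsilon=-4v^2\,dt,\qquad d\log S=\sqrt\kappa\,u\,dB-\frac\kappa2\,(bu^2+v^2)\,dt. \tag{2.2}
$$

In particular, $\Upsilon_t$ decreases to a limit $\Upsilon_T$ as $t\uparrow T$.

LEMMA 3. *We have $\Upsilon_T/2\le d(z,\mathcal H\cup\mathbb R)\le2\Upsilon_T$.*

PROOF. The conformal radius of $H_t$ seen from $z$ is $2\Upsilon_t$. By Koebe's $1/4$ theorem and the Schwarz lemma, $\Upsilon_t/2\le d(z,\partial H_t)\le2\Upsilon_t$. As $\partial H_t\subset\mathcal H\cup\mathbb R$, the upper bound follows.

The open disk $V$ with center $z$ and radius $\Upsilon_T/2$ lies in $H_t$ for all $t<T$, so it avoids $\mathbb R\cup\gamma([0,T))$. If $T<\infty$, it also avoids $\gamma(T)$, by continuity. Being connected and centered at $z\notin H_T$, it is then disjoint from $H_T$. Hence it is disjoint from $\overline{H_T}$, which contains $\gamma([T,\infty))$. $\square$

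LEMMA 4. *Let $Q_t=\int_0^tu_r^2\,dr$. Then $Q_T=\infty$ almost surely.*

PROOF. On the event $\{Q_T<\infty\}$, the integral $\int_0^tu\,dB$ converges almost surely as $t\uparrow T$. On this event we also have $\int_0^Tv^2\,dt<\infty$. Indeed, otherwise (2.2) gives $S_t\to0$, so that $v^2\le u^2$ near $T$, and the integral is finite after all.

By (2.1), $|Z_t|$ then has a finite positive limit as $t\uparrow T$. This forces $T=\infty$, and so $\int_0^T(u^2+v^2)\,dt=\int_0^\infty|Z_t|^{-2}\,dt=\infty$, a contradiction. $\square$

By Lemma 4 and the Dambis–Dubins–Schwarz theorem, $\int_0^tu\,dB=\tilde B_{Q_t}$ for a standard Brownian motion $\tilde B$, and $Q_t$ runs through all of $[0,\infty)$. Equation (2.2) now gives

$$
S_t\Upsilon_t^{-\kappa/8}=S_0\Upsilon_0^{-\kappa/8}\exp\Big(\sqrt\kappa\,\tilde B_{Q_t}-\frac{\kappa b}2\,Q_t\Big). \tag{2.3}
$$

If $\kappa\ge8$, then $b\le0$ and the right side is almost surely unbounded. Since $S\le1$, we get $\Upsilon_T=0$, so $z\in\mathcal H$ by Lemma 3. The closed set $\mathcal H$ thus contains every rational point of $\mathbb H$, and it equals $\overline{\mathbb H}$. This proves the theorem for $\kappa\ge8$.

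*From now on, $0<\kappa<8$.* Put $\sigma=b\sqrt\kappa>0$ and $M_t=M_t(z)=\Upsilon_t^{-s}S_t^{\,b}$. Raising (2.3) to the power $b$, we find

$$
M_t=M_0\exp\Big(\sigma\tilde B_{Q_t}-\frac{\sigma^2}2Q_t\Big),\qquad dM=\sigma Mu\,dB. \tag{2.4}
$$

In particular, $M_t\to0$ almost surely as $t\uparrow T$. Since $b>s$, we also have the pointwise bound

$$
M_t(z)=\Big|\frac{Z_t'(z)}{Z_t(z)}\Big|^sS_t^{\,b-s}\le\Big|\frac{Z_t'(z)}{Z_t(z)}\Big|^s. \tag{2.5}
$$

For an integer $n>M_0(z)$, let

$$
\tau_n(z)=T\wedge\inf\{t<T:M_t=n\},\qquad X_n(z)=n\,\mathbf 1_{\{\tau_n(z)<T\}}.
$$

PROPOSITION 5.

1. *We have $X_n(z)=M_0+\sigma\int_0^{\tau_n}Mu\,dB$ almost surely, and $E\int_0^{\tau_n}M^2u^2\,dt<\infty$. In particular, $EX_n(z)=M_0(z)$.*
2. *For $0<p<1$,*
$$
E\int_0^TM_t^{\,p}u_t^2\,dt=\frac{2M_0^{\,p}}{p(1-p)\sigma^2}.
$$
3. *For $0<\lambda<s$, we have $E\,\Upsilon_T^{-\lambda}\le C(\Im z)^{-\lambda}$, where $C$ depends only on $\kappa$ and $\lambda$.*

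PROOF. The stopping times $T^k=k\wedge\inf\{t:|Z_t|\le1/k\}$ are smaller than $T$ and increase to $T$.

(1) Stopped at $\tau_n\wedge T^k$, the process $M$ is a martingale with values in $[0,n]$. Hence $\sigma^2E\int_0^{\tau_n\wedge T^k}M^2u^2\,dt\le n^2$. Let $k\to\infty$, and note that $M_{\tau_n\wedge T^k}\to X_n(z)$ because $M_t\to0$ as $t\uparrow T$.

(2) By (2.4) and the change of variable $r=Q_t$, the left side equals

$$
M_0^{\,p}\int_0^\infty E\,e^{p\sigma\tilde B_r-p\sigma^2r/2}\,dr=M_0^{\,p}\int_0^\infty e^{-p(1-p)\sigma^2r/2}\,dr .
$$

(3) By (2.2) and the identity $u^2=(S^{-2}-1)v^2$, the drift of $\Upsilon^{-\lambda}S^a$ is $\Upsilon^{-\lambda}v^2\psi_a(S)\,dt$, where

$$
\psi_a(x)=x^a\Big[4\lambda-\frac{\kappa a}2-\frac{\kappa a}2(b-a)(x^{-2}-1)\Big].
$$

We have $\psi_0=4\lambda$ and $\psi_b(x)=-4(s-\lambda)x^b<0$. Fix $0<a<\min(b,2)$. Then $\psi_a$ is continuous on $(0,1]$ and tends to $-\infty$ at $0$. Therefore $\psi_0+\psi_a+L\psi_b\le0$ on $(0,1]$ for a large enough constant $L$.

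It follows that $\Upsilon^{-\lambda}(1+S^a+LS^b)$, stopped at $T^k$, is a positive local supermartingale. So $E\,\Upsilon_{T^k}^{-\lambda}\le(2+L)(\Im z)^{-\lambda}$, and we let $k\to\infty$. $\square$

Part 3 serves only to recover the upper bound of [14].

COROLLARY 6. *Almost surely, $\dim_H\mathcal H\le2-s$.*

PROOF. Fix $0<\lambda<s$ and a compact set $A\subset\mathbb H$. Cover $A$ by $O(\varepsilon^{-2})$ disks of radius $\varepsilon$ centered in $A$. By Lemma 3, part 3 of Proposition 5 and Markov's inequality, each of them meets $\mathcal H$ with probability $O(\varepsilon^\lambda)$. The expected number that do so is thus $O(\varepsilon^{\lambda-2})$.

By Fatou's lemma, $\mathcal H\cap A$ almost surely has finite $(2-\lambda)$-dimensional Hausdorff measure. Let $A\uparrow\mathbb H$ and $\lambda\uparrow s$ along sequences, and note that $\dim_H\mathbb R=1<2-s$. $\square$

**3. The second moment estimate.** On $D$ we have $0<M_0\le(\Im z)^{-s}<2$. For $n\ge2$, define

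$$
\mu_n(dz)=X_n(z)\,\mathbf 1_D(z)\,d^2z .
$$

The remaining task is to bound $E\,I_\alpha(\mu_n)$ uniformly in $n$, for each $\alpha<2-s$.

3.1. *A deterministic inequality.* The following lemma involves no randomness, and it makes no assumption on the shape of $U$.

LEMMA 7. *Let $0<\alpha<2-s$. There exist $\eta\in(0,1)$ and $C<\infty$, depending only on $s$ and $\alpha$, with the following property. Let $U\subset D$ be open, let $Z:U\to\mathbb H$ be holomorphic and injective, and put $u=\Re(1/Z)$. If $M$ is a measurable function on $U$ with $0\le M\le|Z'/Z|^s$, then*

$$
\iint_{U\times U}\frac{(M|u|)(z)\,(M|u|)(w)}{|z-w|^\alpha}\,d^2z\,d^2w\le C\int_UM^{1-\eta}u^2\,d^2z. \tag{3.1}
$$

PROOF. Choose $\eta\in(0,1)$ with $\alpha<2-s(1+2\eta)$. The exponents

$$
q=\frac2{s(1+2\eta)},\qquad q'=\frac2{2-s(1+2\eta)}
$$

are conjugate, and $\alpha q'<2$. We order the two points according to the value of

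$$
h=|u|\,(1+M)^{-\eta}.
$$

By symmetry, the left side of (3.1) is at most $2\int_U(M|u|)(z)\,J(z)\,d^2z$, where

$$
J(z)=\int_{\{w\in U:\ h(w)\le h(z)\}}\frac{(M|u|)(w)}{|z-w|^\alpha}\,d^2w .
$$

Since $M|u|\,h\le M^{1-\eta}u^2$, it is enough to prove that $J(z)\le Ch(z)$.

Fix $z$ and put $r=h(z)$. We may assume $r>0$, since otherwise $J(z)=0$. Let $\rho(x)=\min(x,1/x)$, with $\rho(0)=0$. At a point $w$ where $0<h\le r$, we have both

$$
|u|\le(1+M)^{2\eta}\,\frac{r^2}{|u|}\qquad\text{and}\qquad|u|\le(1+M)^{2\eta}\,|u|.
$$

The first inequality is $h^2\le r^2$, and the second is trivial. Together they say that $|u|\le r(1+M)^{2\eta}\rho(|u|/r)$, which also holds where $u=0$. Hence

$$
J(z)\le r\int_U\frac{(1+M(w))^{1+2\eta}}{|z-w|^\alpha}\,\rho\Big(\frac{|u(w)|}r\Big)\,d^2w. \tag{3.2}
$$

By Young's inequality $xy\le x^q+y^{q'}$ and the hypothesis on $M$,

$$
\frac{(1+M)^{1+2\eta}}{|z-w|^\alpha}\le(1+M)^{2/s}+|z-w|^{-\alpha q'}\le2^{2/s}\Big|\frac{Z'}Z\Big|^2+2^{2/s}+|z-w|^{-\alpha q'}.
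$$

Because $\rho\le1$ and $\alpha q'<2$, the last two terms contribute at most a constant to the integral in (3.2). For the first term, use the injectivity of $Z$ to change variables to $Z(w)=xe^{i\varphi}$:

$$
\int_U\Big|\frac{Z'}Z\Big|^2\rho\Big(\frac{|u|}r\Big)\,d^2w\le\int_0^\pi\!\!\int_0^\infty\rho\Big(\frac{|\cos\varphi|}{rx}\Big)\frac{dx}x\,d\varphi=\pi\int_0^\infty\rho(y)\,\frac{dy}y=2\pi .
$$

Thus $J(z)\le Cr$, as required. $\square$

3.2. *The proof.* Write $\Phi_t(z)=M_t(z)|u_t(z)|$ for $t<T_z$, and $\Phi_t(z)=0$ for $t\ge T_z$.

PROPOSITION 8. *If $0<\alpha<2-s$, then $\sup_nE\,I_\alpha(\mu_n)<\infty$.*

PROOF. By part 1 of Proposition 5 and Itô's isometry, for all $z,w\in D$,

$$
\begin{aligned}
E[X_n(z)X_n(w)]&=M_0(z)M_0(w)+\sigma^2E\int_0^{\tau_n(z)\wedge\tau_n(w)}(M_tu_t)(z)\,(M_tu_t)(w)\,dt\\
&\le4+\sigma^2E\int_0^\infty\Phi_t(z)\Phi_t(w)\,dt .
\end{aligned}\tag{3.3}
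$$

By (2.5), Lemma 7 applies at every time $t$, with $U=D\cap H_t$, $Z=Z_t$ and $M=M_t$. Using Tonelli's theorem and then part 2 of Proposition 5, we obtain

$$
\begin{aligned}
E\int_0^\infty\!\!\iint_{D\times D}\frac{\Phi_t(z)\Phi_t(w)}{|z-w|^\alpha}\,d^2z\,d^2w\,dt
&\le C\int_DE\Big[\int_0^{T_z}M_t(z)^{1-\eta}u_t(z)^2\,dt\Big]d^2z\\
&=\frac{2C}{\eta(1-\eta)\sigma^2}\int_DM_0(z)^{1-\eta}\,d^2z<\infty .
\end{aligned}\tag{3.4}
$$

Now integrate (3.3) against $|z-w|^{-\alpha}$ over $D\times D$. The constant term has a finite integral because $\alpha<2$, and the other term is bounded by (3.4). $\square$

PROOF OF THE THEOREM. The case $\kappa\ge8$ was settled in Section 2. For $\kappa<8$, fix $0<\alpha<2-s$. We check the conditions of Proposition 1 with $F=\mathcal H\cup\mathbb R$.

1. If $X_n(z)\ne0$, then $\Upsilon_T^{-s}\ge M_{\tau_n}=n$. So $d(z,F)\le2n^{-1/s}$ by Lemma 3.
2. By Proposition 5, $E|\mu_n|=\int_DM_0\,d^2z$, which is positive and independent of $n$.
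3. The energy bound is Proposition 8.

Since $\bar D$ does not meet $\mathbb R$, we get $\dim_H\mathcal H\ge\alpha$ with positive probability, and hence almost surely by Lemma 2. Letting $\alpha\uparrow2-s$ and using Corollary 6, we conclude that $\dim_H\mathcal H=2-s=1+\kappa/8$ almost surely. $\square$

**4. The limiting measure.** We end with a remark that is not needed for the theorem: $\mu_n(A)$ converges in $L^2$ for every Borel set $A\subset D$. Indeed, for $m\ge n$ we have $X_m-X_n=\sigma\int_{\tau_n}^{\tau_m}Mu\,dB$, so Itô's isometry gives

$$
E\big[(\mu_m(A)-\mu_n(A))^2\big]\le\sigma^2E\int_0^\infty\!\!\iint_{D\times D}\mathbf 1_{\{t\ge\tau_n(z)\}}\,\Phi_t(z)\Phi_t(w)\,d^2z\,d^2w\,dt .
$$

For each $z$, almost surely $\tau_n(z)=T_z$ for all large $n$. The right side therefore tends to $0$, by (3.4) and dominated convergence. The limit of $\mu_n(A)$ has mean $\int_A(\Im z)^{\kappa/8-1}(\sin\arg z)^{8/\kappa-1}\,d^2z$, the same as the natural measure of [9, 11].

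The argument bounds correlations only after integration over both points. It does not recover the pointwise two-point estimates of [2, 7, 10], which are stronger than what the dimension requires.

## REFERENCES

[1] BEFFARA, V. (2004). Hausdorff dimensions for $\mathrm{SLE}_6$. *Ann. Probab.* **32** 2606–2629.

[2] BEFFARA, V. (2008). The dimension of the SLE curves. *Ann. Probab.* **36** 1421–1452.

[3] DUBÉDAT, J. (2009). SLE and the free field: Partition functions and couplings. *J. Amer. Math. Soc.* **22** 995–1054.

[4] GWYNNE, E., HOLDEN, N. and MILLER, J. (2020). An almost sure KPZ relation for SLE and Brownian motion. *Ann. Probab.* **48** 527–573.

[5] LAWLER, G. F. (2007). Dimension and natural parametrization for SLE curves. arXiv:0712.3263.

[6] LAWLER, G. F. and REZAEI, M. A. (2015). Minkowski content and natural parameterization for the Schramm–Loewner evolution. *Ann. Probab.* **43** 1082–1120.

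[7] LAWLER, G. F. and REZAEI, M. A. (2015). Up-to-constants bounds on the two-point Green's function for SLE curves. arXiv:1503.06689.

[8] LAWLER, G. F., SCHRAMM, O. and WERNER, W. (2004). Conformal invariance of planar loop-erased random walks and uniform spanning trees. *Ann. Probab.* **32** 939–995.

[9] LAWLER, G. F. and SHEFFIELD, S. (2011). A natural parametrization for the Schramm–Loewner evolution. *Ann. Probab.* **39** 1896–1937.

[10] LAWLER, G. F. and WERNESS, B. M. (2013). Multi-point Green's functions for SLE and an estimate of Beffara. *Ann. Probab.* **41** 1513–1555.

[11] LAWLER, G. F. and ZHOU, W. (2013). SLE curves and natural parametrization. *Ann. Probab.* **41** 1556–1584.

[12] MATTILA, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces.* Cambridge Univ. Press.

[13] OPENAI (2026). An explicit exact Hausdorff gauge for SLE. Preprint, github.com/openai/math.

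[14] ROHDE, S. and SCHRAMM, O. (2005). Basic properties of SLE. *Ann. of Math.* **161** 883–924.

[15] SCHRAMM, O. and ZHOU, W. (2010). Boundary proximity of SLE. *Probab. Theory Related Fields* **146** 435–450.

[16] ZHAN, D. (2026). An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066.
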